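\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbf T}
\def\ind{\mathbf 1}

\begin{document}
\title{The Tauberian constants of strong maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible distribution of the dyadic strong maximal function, and of the Dunford--Zygmund ergodic maximal function, in terms of the distribution of $f$. This gives their Tauberian constants for any number $n$ of parameters. In the dyadic case the constant at level $\alpha$ is the root $c>1$ of
$$\frac1c\sum_{k=0}^{n-1}\frac{(\log c)^k}{k!}=\alpha .$$
For the usual strong maximal operator we find the exact asymptotics of the Tauberian constant as $\alpha\to0$ and $\alpha\to1$, and its exponential growth rate in $n$. We also characterize the functions that occur as Tauberian constants of geometric maximal operators. They are locally Lipschitz wherever they are finite, which improves the H\"older estimates of Hagelstein and Parissis.
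\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Strong maximal operators}
A nonempty collection $\mathcal B$ of nonempty bounded open subsets of $\R^n$ defines the maximal operator
\[
M_{\mathcal B}f(x)\coloneqq\sup_{x\in R\in\mathcal B}\frac1{|R|}\int_R|f|.
\]
The collection of all axis-parallel rectangles gives the \emph{strong maximal operator} $M_n$ of Jessen, Marcinkiewicz and Zygmund, \cite{JMZ}. Using products of half-open dyadic intervals instead gives the \emph{dyadic strong maximal operator} $M_n^d$.

The ergodic counterpart goes back to Dunford, \cite{Du}, and Zygmund, \cite{Zy}. Let $\T=(T_1,\dots,T_n)$ be invertible measure preserving transformations of a probability space $(\Omega,\mu)$, \emph{not assumed to commute}. We set
\[
A_Rf(\omega)\coloneqq\frac1{\#R}\sum_{j\in R}f(T_1^{j_1}\cdots T_n^{j_n}\omega),
\qquad M_{\T}f\coloneqq\sup_R A_R|f|,
\]
where $R\subset\Z^n$ runs over the products of finite intervals containing $0$.

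\subsection*{Tauberian constants}
For $0<\alpha<1$ the \emph{Tauberian constant}, or halo function, of $\mathcal B$ is
\[
C_{\mathcal B}(\alpha)\coloneqq\sup_{0<|E|<\infty}\frac{|\{M_{\mathcal B}\ind_E>\alpha\}|}{|E|}.
\]
Its finiteness for all $\alpha$ characterizes the density property of homothecy invariant bases, by a theorem of Busemann and Feller, \cite{BF}. We write $C_n$ and $C_n^d$ for the Tauberian constants of $M_n$ and $M_n^d$. Likewise $C_n^e(\alpha)$ is the least constant such that
\[
\mu(\{M_{\T}\ind_E>\alpha\})\le C_n^e(\alpha)\,\mu(E)
\]
for all systems $(\Omega,\mu,\T)$ and all measurable $E$.

Solyanik, \cite{So}, proved that $C_1(\alpha)=2/\alpha-1$ and that $C_n(\alpha)-1$ is $O((1-\alpha)^{1/n})$ as $\alpha\to1$. The ergodic version of the latter estimate is in \cite{HPerg}. For $n\geq2$ we know of no level $\alpha$ at which any of $C_n$, $C_n^d$, $C_n^e$ has been computed.

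In the absence of formulas, the regularity of these functions has been studied as a problem of its own. Beznosova and Hagelstein, \cite{BH}, proved that $C_{\mathcal B}$ is continuous on $(0,1)$ for homothecy invariant density bases. Hagelstein and Parissis, \cite{HP1}, proved that $C_n$ is locally H\"older continuous of order $1/n$. In \cite{HP2} they transferred this to the discrete and ergodic settings, by showing that the Tauberian constant of $M_{\T}$ equals $C_n$ whenever the $T_i$ commute and generate a free action of $\Z^n$. In particular
\begin{equation}\label{e.transfer}
C_n(\alpha)\le C_n^e(\alpha).
\end{equation}
These works leave open whether the exponent $1/n$ can be improved.

\subsection*{Rearrangement inequalities}
In one parameter, sharp constants follow from rearrangement inequalities. For a nonincreasing function $F$ on $(0,\infty)$ put
\[
HF(t)\coloneqq\int_0^1F(tu)\,du,\qquad
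KF(t)\coloneqq\max_{0\le\tau\le1}\frac1{1+\tau}\int_{-\tau}^1F(t|u|)\,du .
\]
The operator $H$ gives the optimal bound for the one-sided maximal function, \cite{HL}, for martingales, \cite{BD,DG}, and for the dyadic maximal function, \cite{NM}. The operator $K$ plays the same role for the uncentered maximal function on the line; compare \cite{GK,GM}.

Iteration produces bounds in $n$ parameters, as in Bagby's work \cite{Ba}. For $L^p$ norms, tensor products show that nothing is lost in this way, \cite{GM}. They do not show this for weak type or Tauberian inequalities. Our first theorem says that the iterated bounds are optimal for every prescribed distribution, and at all levels at once.

\begin{theorem}\label{t.A}
Let $n\geq1$. We have
\begin{equation}\label{e.upper}
(M_n^df)^*\le H^nf^*,\qquad (M_{\T}f)^*\le K^nf^* .
\end{equation}
Conversely, let $F\geq0$ be bounded, nonincreasing and right continuous on $(0,1)$.
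\begin{itemize}
\item[(i)] There are functions $f_k\geq0$ supported in $Q=[0,1)^n$, with $f_k^*=F$, such that $(\ind_QM_n^df_k)^*\to H^nF$ pointwise on $(0,1)$.
\item[(ii)] There are $n$-tuples $\T_k$ of invertible Lebesgue measure preserving transformations of $(0,1)$ such that $(M_{\T_k}F)^*\to K^nF$ pointwise on $(0,1)$.
\end{itemize}
\end{theorem}

Best constants for $M_n^d$ and $M_{\T}$ are thus reduced to problems in one variable. We obtain the following.

\begin{theorem}\label{t.B}
Let $n\geq1$, $0<\alpha<1$ and $\chi\coloneqq\ind_{(0,1)}$.
\begin{itemize}
\item[(i)] $C_n^d(\alpha)$ is the unique $c>1$ with $c^{-1}\sum_{k=0}^{n-1}(\log c)^k/k!=\alpha$. Moreover, for $1<p<\infty$,
\[
\|M_n^d\|_{L^p\to L^{p,\infty}}=\frac{\Gamma(1+(n-1)p')^{1/p'}}{(n-1)!}.
\]
\item[(ii)] $C_n^e(\alpha)$ is the unique $c>1$ with $K^n\chi(c)=\alpha$. For $n=2$ this equation reads $2\log\frac{c+1}{2\alpha}=\alpha(c-1)$. Both $C_n^d$ and $C_n^e$ are real analytic on $(0,1)$.
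\item[(iii)] We have
\begin{align*}
C_n(\alpha)-1&\sim2\big(n!\,(1-\alpha)\big)^{1/n}&&\text{as }\alpha\to1^-,\\
C_n(\alpha)&\sim\frac{2^n}{(n-1)!}\,\frac1\alpha\Big(\log\frac1\alpha\Big)^{n-1}&&\text{as }\alpha\to0^+,\\
C_n(\alpha)^{1/n}&\to\kappa=3.591\ldots&&\text{as }n\to\infty,
\end{align*}
where $\log\kappa=1+1/\kappa$. The same holds for $C_n^e$.
\end{itemize}
\end{theorem}

The last theorem determines the regularity of Tauberian constants for general collections. We use the convention $1/\infty=0$.

\begin{theorem}\label{t.C}
A function $h:(0,1)\to[0,1]$ equals $1/C_{\mathcal B}$ for some collection $\mathcal B$ in $\R^n$ if and only if both
\[
\frac{h(\alpha)}{\alpha}\qquad\text{and}\qquad\frac{1-h(\alpha)}{1-\alpha}
\]
are nondecreasing. Consequently, if $\alpha<\beta$ and $C_{\mathcal B}(\alpha)<\infty$, then
\begin{equation}\label{e.lip}
0\le C_{\mathcal B}(\alpha)-C_{\mathcal B}(\beta)\le C_{\mathcal B}(\alpha)\,C_{\mathcal B}(\beta)\,\frac{\beta-\alpha}{1-\alpha}.
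\end{equation}
\end{theorem}

Hence $C_n$ is locally Lipschitz in every dimension, and so are the discrete and non-periodic ergodic constants of \cite{HP2}, which coincide with it. No convexity, invariance or Solyanik estimate is needed. For general collections the Lipschitz conclusion is optimal, since the theorem allows $h$ to have corners. We do not obtain the exact value of $C_n(\alpha)$ for $n\geq2$, nor do we decide whether $C_n$ is differentiable everywhere.

The inequalities \eqref{e.upper} are the routine part of Theorem \ref{t.A}; the new part is their optimality. A composition of one-parameter maximal operators may choose a different interval on each line, whereas a rectangle uses the same interval on all of its lines. An extremal example must make these choices agree. In the dyadic case we use a digit model of the hyperbolic regions familiar from the counterexamples of Bohr and Saks, \cite{Sa}. In the ergodic case we use towers whose heights form a long geometric progression. This makes the best averaging interval essentially independent of the value of the maximal function, and the next transformation is then chosen to preserve that interval.

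\section{Notation}
The decreasing rearrangement $f^*$ is normalized so that $f^*(t)>\lambda$ if and only if $t<\mu(\{|f|>\lambda\})$, and $\|f\|_{L^{p,\infty}}\coloneqq\sup_tt^{1/p}f^*(t)$. A function given on $(0,1)$ is extended by zero to $[1,\infty)$. The relation $A\sim B$ means $A/B\to1$, and $p'=p/(p-1)$. Null sets are ignored.

\section{Some one-parameter estimates}
The operators $H$ and $K$ preserve order and commute with the addition of constants. They map bounded nonincreasing functions to continuous nonincreasing functions, and
\begin{equation}\label{e.stable}
|KF(t)-KG(t)|\le\frac2t\int_0^t|F-G|.
\end{equation}
If $U_1,\dots,U_n$ are independent and uniformly distributed on $(0,1)$, then
\begin{equation}\label{e.kernel}
H^nF(t)=\mathbb E\,F(tU_1\cdots U_n)=\int_0^1F(tu)\frac{(\log\frac1u)^{n-1}}{(n-1)!}\,du .
\end{equation}
We put $g_n\coloneqq H^n\chi$ and $G_n\coloneqq K^n\chi$. Both functions equal $1$ on $(0,1]$. For $t>1$, formula \eqref{e.kernel} gives
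\begin{equation}\label{e.gn}
g_n(t)=\frac1t\sum_{k=0}^{n-1}\frac{(\log t)^k}{k!},\qquad g_n'(t)=-\frac{(\log t)^{n-1}}{(n-1)!\,t^2}.
\end{equation}

The first lemma is standard. Its ergodic part combines the covering argument of \cite{GK} with Calder\'on's transference, \cite{Ca}.

\begin{lemma}\label{l.upper}
The inequalities \eqref{e.upper} hold for all measurable $f$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $0\le f\in L^2\cap L^\infty$. This class is preserved by all the operators involved. We have $M_n^d\le D_n\cdots D_1$, where $D_i$ is the dyadic maximal operator in the variable $x_i$, and $M_{\T}\le M_{T_n}\cdots M_{T_1}$. So it suffices to show $(D_if)^*\le Hf^*$ and $(M_Tf)^*\le Kf^*$ for a single transformation $T$.

Let $\lambda>0$ and $V=\{D_if>\lambda\}$. On almost every line in the $i$-th direction, $V$ is a disjoint union of intervals on which the average of $f$ exceeds $\lambda$. Hence $\lambda|V|\le\int_Vf$. For $t<|V|$ this gives $\lambda\le Hf^*(|V|)\le Hf^*(t)$, which proves the first claim.

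Now let $V=\{M_Tf>\lambda\}$ and $g=f-\lambda$. Let $V_L$ be the level set obtained by using only intervals with at most $L$ elements. Fix $\omega$ and $N$. The set $\{1\le j\le N:T^j\omega\in V_L\}$ is covered by intervals with at most $L$ elements over which $g(T^j\omega)$ has positive sum. Every $j$ in such an interval satisfies $T^j\omega\in V_L$. A minimal subcover has overlap at most two, and it covers at most $2L$ points outside $[1,N]$. Summing over this subcover we get
\[
0\le\sum_{j=1}^N(g\ind_{V_L}+g_+)(T^j\omega)+4L\|g\|_\infty .
\]
We integrate, divide by $N$, and let first $N$ and then $L$ tend to infinity. The result is $\int_Vg+\int g_+\geq0$. With $v=\mu(V)$ and $s=\mu(\{f>\lambda\})\le v$, it follows that
\[
\lambda(v+s)\le\int_0^vf^*+\int_0^sf^* .
\]
Thus $\lambda\le Kf^*(v)\le Kf^*(t)$ for $t<v$, which proves the second claim.
\end{proof}

\begin{lemma}\label{l.G}
The function $G_n$ maps $(1,\infty)$ onto $(0,1)$ and is real analytic there, with negative derivative. Its inverse $c_n$ satisfies $c_1(\alpha)=2/\alpha-1$ and
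\begin{equation}\label{e.rec}
\int_0^{c_{n+1}(\alpha)}(G_n-\alpha)+\int_0^{c_n(\alpha)}(G_n-\alpha)=0 .
\end{equation}
Furthermore,
\begin{equation}\label{e.compare}
G_n\le2^ng_n,\qquad 1-G_n\geq2^{-n}(1-g_n).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le F\le1$ the definition of $K$ gives $KF\le2HF$ and $1-KF\geq\frac12H(1-F)$. Iterating, we obtain \eqref{e.compare}. In particular $G_n(t)\to0$ as $t\to\infty$.

A direct computation gives $G_1(t)=2/(1+t)$ for $t\geq1$. Assume the first assertion for $G_n$, and define
\[
\Psi(t,\alpha)\coloneqq\int_0^t(G_n-\alpha)+\int_0^{c_n(\alpha)}(G_n-\alpha).
\]
This function is real analytic on $(1,\infty)\times(0,1)$. Let $t>1$ and $\alpha=G_{n+1}(t)$. Then $G_n(t)<\alpha<1$, so $c_n(\alpha)<t$. By the definition of $K$,
\[
\max_{0\le s\le t}\int_{-s}^t\big(G_n(|u|)-\alpha\big)\,du=0 .
\]
The maximum is attained at $s=c_n(\alpha)$, so $\Psi(t,\alpha)=0$. At this point $\partial_t\Psi=G_n(t)-\alpha<0$ and $\partial_\alpha\Psi=-t-c_n(\alpha)<0$. The implicit function theorem completes the induction, and $\Psi(t,\alpha)=0$ is \eqref{e.rec}.
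\end{proof}

\section{Proof of the sharp rearrangement inequalities}
By Lemma \ref{l.upper}, only the lower bounds in Theorem \ref{t.A} remain to be proved.

\begin{proof}[Proof of Theorem \ref{t.A}(i)]
Fix an integer $r\geq1$ and put $q=1-2^{-r}$. For $y\in[0,1)$ let $a(y)$ be the number of digits preceding the first zero in the expansion of $y$ in base $2^r$. Then $|\{a\geq j\}|=q^j$. Let $I(y)$ be the dyadic interval of length $2^{-ra(y)}$ containing $y$. On $I(y)$, with normalized measure, $a-a(y)$ has the same distribution as $a$ has on $[0,1)$.

For $x\in Q$ put
\[
s(x)\coloneqq a(x_1)+\dots+a(x_n),\qquad R(x)\coloneqq I(x_1)\times\dots\times I(x_n),
\]
and let $S$ be a random variable distributed as $s$. On the dyadic rectangle $R(x)$ the function $s$ is distributed as $s(x)+S$. Since $a$ is distributed as $\lfloor\log U_1/\log q\rfloor$, we may realize $S$ so that
\begin{equation}\label{e.couple}
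q^S\le q^{-n}U_1\cdots U_n .
\end{equation}

The set $V_N\coloneqq\{s\geq N\}$ is a union of dyadic cubes of side $2^{-rN}$, and $R(x)\subset V_N$ for $x\in V_N$. As $N\to\infty$,
\[
|V_N|=\sum_{j\geq N}\binom{j+n-1}{n-1}(1-q)^nq^j\sim\frac{((1-q)N)^{n-1}}{(n-1)!}\,q^N .
\]
Therefore $p_j\coloneqq|V_{N+j}|/|V_N|$ tends to $q^j$ for each fixed $j\geq0$.

We define $f$ on $V_N$ by giving it, on $\{s=N+j\}$, the same normalized distribution as $F$ has on $(p_{j+1},p_j)$. Then $f$ has the normalized distribution of $F$ on $V_N$, and $f\geq F(p_j)$ on $V_{N+j}$. Hence
\begin{equation}\label{e.avg}
\frac1{|R(x)|}\int_{R(x)}f\geq\mathbb E\,F(p_{j+S})\qquad\text{for }x\in V_{N+j}.
\end{equation}
The set $Q\setminus V_N$ is a finite union of dyadic cubes. In each of them we place a homothetic copy of the construction, and we continue in this way. After $k$ rounds the uncovered part of $Q$ has measure $(1-|V_N|)^k$. We thus obtain a function $f_{r,N}$ on $Q$ with $f_{r,N}^*=F$.

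The homotheties map dyadic subrectangles of $Q$ to dyadic rectangles, and the copies of $V_{N+j}$ have total measure $p_j$. So \eqref{e.avg} gives
\[
(\ind_QM_n^df_{r,N})^*(t)\geq\mathbb E\,F(p_{j+S})\qquad\text{for }t<p_j .
\]
Given $t\in(0,1)$, choose $j$ with $q^{j+1}\le t<q^j$. For large $N$ we have $t<p_j$, and for each fixed $i$ we eventually have $p_i\le q^{i-1}$. By Fatou's lemma, \eqref{e.couple} and \eqref{e.kernel},
\[
\liminf_{N\to\infty}(\ind_QM_n^df_{r,N})^*(t)\geq\mathbb E\,F(q^{j+S-1})\geq H^nF(tq^{-n-2}).
\]
The right side tends to $H^nF(t)$ as $r\to\infty$. A diagonal choice $N=N(r)$ therefore gives the required convergence at every rational $t\in(0,1)$. Convergence at all $t$ follows, since the functions are monotone and $H^nF$ is continuous.
\end{proof}

We turn to the ergodic case. Fix an integer $m\geq1$. A \emph{step function} will be a real nonincreasing function on $(0,1]$ which is constant on each interval $(\frac{i-1}m,\frac im]$. If $G$ is a step function then so is
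\[
K_mG(t)\coloneqq KG\big(\lceil mt\rceil/m\big)\le KG(t).
\]
We say that a function $g$ \emph{dominates $G$ on} a set $X\subset(0,1)$ if $X$ can be split into $m$ parts of equal measure so that $g\geq G(i/m)$ on the $i$-th part.

The next lemma performs one step of the iteration. Its point is that each set $X_J$ carries the whole distribution $K_mG-\epsilon$, although only one interval $J$ is used on it.

\begin{lemma}\label{l.tower}
Suppose that $g$ dominates a step function $G$ on a set $X$ of positive measure, and let $\epsilon>0$. There are an invertible measure preserving transformation $T$ of $X$ and finitely many disjoint sets $X_J\subset X$, indexed by intervals $J\subset\Z$ containing $0$, such that:
\begin{itemize}
\item[(i)] $\sum_J|X_J|\geq(1-\epsilon)|X|$.
\item[(ii)] $\frac1{\#J}\sum_{j\in J}g\circ T^j$ dominates $K_mG-\epsilon$ on $X_J$.
\end{itemize}
\end{lemma}

\begin{proof}
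Let $\widetilde G$ be the even $2$-periodic extension of $G$, and let $\phi(y,\lambda)$ be its average over $[y-\lambda,y]$. For each $y\in(0,1]$ there is $\lambda(y)\in[1/m,2]$ with $\phi(y,\lambda(y))=KG(y)$. Indeed, for $y>1/m$ we take $\lambda(y)=(1+\tau)y$ with an optimal $\tau$, and for $y\le1/m$ we take $\lambda(y)=1/m$.

Let $b$ be a multiple of $m$ and put $\theta=1+1/b$. For $1\le l\le b$ let $e_l$ be the integer with $\lambda(l/b)\le\theta^{e_l}<\theta\lambda(l/b)$. The function $\phi$ is uniformly continuous on $[0,1]\times[1/m,4]$. Hence, if $b$ is large enough,
\begin{equation}\label{e.length}
\phi(y,\theta^{e_l})\geq K_mG(y)-\epsilon\qquad\text{for }\tfrac{l-1}b<y\le\tfrac lb,\quad1\le l\le b .
\end{equation}
Fix such a $b$, put $\bar e=\max_l|e_l|$, and choose an integer $D>2\bar e/\min(\epsilon,1)$. The numbers
\[
N_\nu\coloneqq b^{D+1}\theta^\nu,\qquad1\le\nu\le D,
\]
are integer multiples of $b$.

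Split $X$ into $D$ pieces, each containing the fraction $1/D$ of each of the $m$ parts of $X$. Split the $\nu$-th piece into $2N_\nu$ levels of equal measure, labelled by the cells $(\frac{j-1}{N_\nu},\frac j{N_\nu})$ with $-N_\nu<j\le N_\nu$. Since $m$ divides $N_\nu$, the function $\widetilde G$ is constant on each cell. We can choose the levels so that on each of them $g$ is at least the value of $\widetilde G$ on its cell. Let $T$ map each level onto the next one in a measure preserving way, cyclically within each piece.

For $\bar e<k\le D-\bar e$ put $J=\{1-N_k,\dots,0\}$. Let $Y_{k,l}$ be the union of those levels of the piece $\nu=k-e_l$ whose cells lie in $(\frac{l-1}b,\frac lb)$, and set
\[
X_J\coloneqq Y_{k,1}\cup\dots\cup Y_{k,b}.
\]
The sets $Y_{k,l}$ are pairwise disjoint and each has measure $|X|/(2bD)$. Consider a level in $Y_{k,l}$ whose cell has right endpoint $y$. On this level, by \eqref{e.length},
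\[
\frac1{\#J}\sum_{j\in J}g\circ T^j\geq\phi(y,N_k/N_\nu)=\phi(y,\theta^{e_l})\geq K_mG(l/b)-\epsilon .
\]
Grouping the indices $l$ into $m$ consecutive blocks of length $b/m$ proves (ii) for $X_J$. We define $X_{-J}$ in the same way from the reflected cells in $(-1,0)$, and (ii) holds for it by symmetry. Together these sets have measure $(1-2\bar e/D)|X|$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}(ii)]
Let $m\geq2$ and $\epsilon=1/m$. The function $F$ dominates the step function $F_m(t)\coloneqq F(\lceil mt\rceil/m)$ on $(0,1)$. We claim that for $0\le k\le n$ there are transformations $T_1,\dots,T_k$ and finitely many disjoint sets $X_R$, indexed by boxes $0\in R\subset\Z^k$, such that
\[
\sum_R|X_R|\geq(1-\epsilon)^k\quad\text{and}\quad A_RF\text{ dominates }K_m^kF_m-k\epsilon\text{ on }X_R .
\]
For $k=0$ we take the single set $(0,1)$ and the identity operator. Given the claim for $k$, apply Lemma \ref{l.tower} on each $X_R$ with $g=A_RF$. This defines $T_{k+1}$ on each $X_R$, and we let $T_{k+1}$ be the identity elsewhere. Since
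\[
\frac1{\#J}\sum_{j\in J}(A_RF)\circ T_{k+1}^j=A_{R\times J}F,
\]
the sets $X_{R\times J}\coloneqq(X_R)_J$ satisfy the claim for $k+1$.

Let $\T_m$ be the $n$-tuple obtained at the last step. Then
\begin{equation}\label{e.erglower}
(M_{\T_m}F)^*(t)\geq K_m^nF_m(u)-\frac nm\qquad\text{if }u\le1\text{ and }t<\Big(1-\frac1m\Big)^nu .
\end{equation}
As $m\to\infty$ we have $F_m\to F$ boundedly and almost everywhere. By \eqref{e.stable}, the continuity of $K^kF$, and induction on $k\geq1$, we get $K_m^kF_m\to K^kF$ boundedly and pointwise on $(0,1]$. So \eqref{e.erglower} gives $\liminf_m(M_{\T_m}F)^*(t)\geq K^nF(u)$ whenever $t<u<1$. It remains to let $u\to t$.
\end{proof}

\section{Computation of the constants}
The lower bounds for $C_n$ come from hyperbolic crosses. For $t>1$ and $0<\tau\le1$ define
\[
d_n(t,\tau)\coloneqq\frac{|\{u\in[-\tau,1]^n:\ t|u_1\cdots u_n|\le1\}|}{(1+\tau)^n}.
\]
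Splitting according to the number of negative coordinates gives
\begin{equation}\label{e.d}
d_n(t,\tau)=(1+\tau)^{-n}\sum_{k=0}^n\binom nk\tau^kg_n(\tau^kt).
\end{equation}

\begin{lemma}\label{l.cross}
If $\alpha<d_n(t,\tau)$ then $C_n(\alpha)\geq t$.
\end{lemma}

\begin{proof}
Let $E_t\coloneqq\{x\in[-N,N]^n:0<|x_1\cdots x_n|\le t\}$. For $x\in E_t$ the rectangle
\[
\{(u_1x_1,\dots,u_nx_n):u\in[-\tau,1]^n\}
\]
contains $x$ and lies in $[-N,N]^n$. The density of $E_1$ in it is at least $d_n(t,\tau)$. Passing to a slightly larger open rectangle shows that $M_n\ind_{E_1}>\alpha$ on $E_t$. Finally $|E_t|=(2N)^ng_n(N^n/t)$, so $|E_t|/|E_1|\to t$ as $N\to\infty$, by \eqref{e.gn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
(i) Let $c>1$ satisfy $g_n(c)=\alpha$. By \eqref{e.upper} we have $(M_n^d\ind_E)^*(t)\le g_n(t/|E|)$, so $C_n^d(\alpha)\le c$. For the converse apply Theorem \ref{t.A}(i) to $F=\ind_{(0,\delta)}$ with $\delta c<1$. The $f_k$ are then indicators of sets of measure $\delta$. If $t<\delta c$ then $H^nF(t)>\alpha$, so $|\{M_n^df_k>\alpha\}|>t$ for large $k$. Thus $C_n^d(\alpha)=c$.

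By \eqref{e.kernel} and H\"older's inequality,
\begin{equation}\label{e.holder}
t^{1/p}H^nF(t)\le\frac{\Gamma(1+(n-1)p')^{1/p'}}{(n-1)!}\,\|F\|_{L^p}.
\end{equation}
Equality holds at $t=1$ for $F(u)=(\log\frac1u)^{(n-1)(p'-1)}\chi(u)$. The value of the weak norm follows from Theorem \ref{t.A}, applied to bounded truncations of this $F$ with $t\to1^-$.

(ii) The argument used for $C_n^d$, with Theorem \ref{t.A}(ii) in place of (i), gives $C_n^e=c_n$. Analyticity follows from \eqref{e.gn} and Lemma \ref{l.G}. For $c\geq1$ we have $\int_0^cG_1=1+2\log\frac{c+1}2$. Substituting this in \eqref{e.rec} gives the stated equation for $n=2$.

(iii) By \eqref{e.transfer} it suffices to bound $C_n^e$ from above and $C_n$ from below. Write $c=C_n^e(\alpha)$, so that $G_n(c)=\alpha$. By \eqref{e.gn},
\[
1-g_n(t)\sim\frac{(t-1)^n}{n!}\quad(t\to1^+),\qquad g_n(t)\sim\frac{(\log t)^{n-1}}{(n-1)!\,t}\quad(t\to\infty).
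\]

First let $\alpha\to1^-$. By \eqref{e.compare} we have $1-g_n(c)\le2^n(1-\alpha)$, which gives the upper bound. The lower bound follows from Lemma \ref{l.cross} with $\tau=1/t$, since \eqref{e.d} gives
\[
1-d_n(t,1/t)=(1+1/t)^{-n}(1-g_n(t))\sim\frac{(t-1)^n}{2^n\,n!}\qquad(t\to1^+).
\]

Next let $\alpha\to0^+$. By \eqref{e.compare} we have $\alpha\le2^ng_n(c)$, which gives the upper bound. For fixed $\tau$, formula \eqref{e.d} shows that
\[
d_n(t,\tau)\sim\Big(\frac2{1+\tau}\Big)^ng_n(t)\qquad(t\to\infty).
\]
Lemma \ref{l.cross} gives the lower bound up to the factor $(1+\tau)^{-n}$, and we let $\tau\to0$.

Finally fix $\alpha$ and let $n\to\infty$. The average of $\log(1/|u|)$ over $[-\tau,1]$ is
\[
1-\frac{\tau\log\tau}{1+\tau}.
\]
It is largest when $1+\tau+\log\tau=0$, that is, at $\tau=1/\kappa$, where it equals $\log\kappa$. If $1<\kappa_0<\kappa$, the law of large numbers gives $d_n(\kappa_0^n,1/\kappa)\to1$. So $C_n(\alpha)\geq\kappa_0^n$ for large $n$.

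For the upper bound take $0<\eta<1/2$. The operator $K$ multiplies the function $t^{-\eta}$ by
\[
k_\eta=\max_{0\le\tau\le1}\frac1{1+\tau}\int_{-\tau}^1|u|^{-\eta}du=1+\eta\log\kappa+O(\eta^2).
\]
Since $\chi(t)\le t^{-\eta}$, we get $\alpha=G_n(c)\le k_\eta^nc^{-\eta}$. Hence $\limsup_nc^{1/n}\le k_\eta^{1/\eta}$, and this tends to $\kappa$ as $\eta\to0$.
\end{proof}

At a fixed level the two bounds for $C_n$ need not meet. For example, Lemma \ref{l.cross} with $\tau=0.28$, together with \eqref{e.transfer} and Theorem \ref{t.B}(ii), gives $9.8\le C_2(1/2)<10.91$.

\section{Proof of the characterization of Tauberian constants}
An \emph{$\alpha$-configuration} consists of sets $R_1,\dots,R_m\in\mathcal B$, $m\geq1$, with union $U$, and a measurable set $E\subset U$ such that $|E\cap R_i|>\alpha|R_i|$ for all $i$. The level sets of $M_{\mathcal B}$ are unions of open sets from $\mathcal B$, and such unions are exhausted in measure by finite ones. Therefore
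\begin{equation}\label{e.inf}
h_{\mathcal B}(\alpha)\coloneqq\frac1{C_{\mathcal B}(\alpha)}=\inf\frac{|E|}{|U|},
\end{equation}
where the infimum is over all $\alpha$-configurations. Taking $m=1$ shows that $h_{\mathcal B}(\alpha)\le\alpha$.

\begin{proof}[Proof of Theorem \ref{t.C}]
Let $\alpha<\beta$. The sets $E,R_1,\dots,R_m$ of a configuration cut $U$ into finitely many atoms. We keep the $R_i$ fixed and change $E$ by the same proportion in each atom.

Start with a $\beta$-configuration, and let $E'$ consist of the fraction $\alpha/\beta$ of each atom in $E$. This produces an $\alpha$-configuration with $|E'|=\frac\alpha\beta|E|$. By \eqref{e.inf},
\[
h_{\mathcal B}(\alpha)\le\frac\alpha\beta\,h_{\mathcal B}(\beta).
\]
Start instead with an $\alpha$-configuration, and choose $E'\subset U$ so that $U\setminus E'$ consists of the fraction $\frac{1-\beta}{1-\alpha}$ of each atom in $U\setminus E$. Then $|R_i\setminus E'|<(1-\beta)|R_i|$, so we have a $\beta$-configuration. By \eqref{e.inf},
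\[
1-h_{\mathcal B}(\beta)\geq\frac{1-\beta}{1-\alpha}\,\big(1-h_{\mathcal B}(\alpha)\big).
\]
These are the two monotonicity properties. Any $h:(0,1)\to[0,1]$ that has them satisfies $h(\alpha)\le\alpha$ and
\begin{equation}\label{e.hlip}
0\le h(\beta)-h(\alpha)\le\frac{\beta-\alpha}{1-\alpha}.
\end{equation}
Applied to $h_{\mathcal B}$, this gives \eqref{e.lip}.

Conversely, let $h$ have both properties. Consider rationals $a,b\in(0,1)$ with $h(a)<b<a$, and define $k>1$ by $a+(1-a)k=a/b$. Write $k=r_1+\dots+r_m$ with $r_1=\dots=r_{m-1}=1\geq r_m>0$. Let $Z_i$ be concentric open cubes with parallel sides and measures $ar_i$. Let $P_i$ be open cubes of measures $(1-a)r_i$, disjoint from each other and from $Z_1$. Put
\[
\mathcal B_{a,b}\coloneqq\{Z_i\cup P_i:1\le i\le m\}.
\]
The union of these sets has measure $a/b$. Taking $E$ to be $Z_1$ together with an arbitrarily small part of each $P_i$ shows that $h_{\mathcal B_{a,b}}(a)\le b$.

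Now take any $\alpha$-configuration in $\mathcal B_{a,b}$. Let $\rho$ be the maximum and $\sigma$ the sum of the numbers $r_i$ that occur in it. Then $\sigma\le k\rho$ and $|U|=a\rho+(1-a)\sigma$, so
\[
\frac{1-a}{1-b}\,\sigma\le|U|\le\frac ab\,\rho .
\]
Since $|E|\geq\alpha\rho$ and $|U\setminus E|\le(1-\alpha)\sigma$, we obtain
\begin{equation}\label{e.gadget}
\frac{|E|}{|U|}\geq\max\Big\{\frac ba\,\alpha,\ 1-\frac{1-b}{1-a}(1-\alpha)\Big\}\geq h(\alpha).
\end{equation}
The last step uses $b>h(a)$, together with the first monotonicity property when $\alpha\le a$ and the second when $\alpha\geq a$.

Let $\mathcal B$ consist of one open cube and of translates of all the collections $\mathcal B_{a,b}$, placed in pairwise disjoint regions. Every configuration in $\mathcal B$ splits into configurations in these regions. So \eqref{e.gadget} and $h(\alpha)\le\alpha$ give $h_{\mathcal B}\geq h$. For rational $a$ we have $h_{\mathcal B}(a)\le a$, and $h_{\mathcal B}(a)\le b$ for every rational $b\in(h(a),a)$. Hence $h_{\mathcal B}(a)=h(a)$. Both functions are continuous by \eqref{e.hlip}, so they coincide.
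\end{proof}

We close with a dual form of Theorem \ref{t.A}. It gives the best constant in the $L^p$ overlap estimate for dyadic rectangles with disjoint parts. Estimates of this kind underlie the covering lemma of C\'ordoba and R.~Fefferman, \cite{CF}.

\begin{lemma}
Let $R_1,\dots,R_N$ be dyadic rectangles in $\R^n$ with union $U$, and let $E_k\subset R_k$ be pairwise disjoint measurable sets. For $1<p<\infty$,
\[
\Big\|\sum_{k=1}^N\frac{|E_k|}{|R_k|}\ind_{R_k}\Big\|_{L^p}\le\frac{\Gamma(1+np)^{1/p}}{n!}\,|U|^{1/p},
\]
and the constant is best possible.
\end{lemma}

\begin{proof}
The integral of the sum against a function $f\geq0$ is at most
\[
\int_UM_n^df\le\int_0^{|U|}H^nf^*=|U|\,H^{n+1}f^*(|U|).
\]
The estimate follows from \eqref{e.holder}, with $n+1$ and $p'$ in place of $n$ and $p$.

For sharpness, take the functions $f_k$ of Theorem \ref{t.A}(i). By bounded convergence, $\int_QM_n^df_k\to H^{n+1}F(1)$. On $Q$ the supremum defining $M_n^df_k$ may be restricted to dyadic subrectangles of $Q$. Given finitely many such rectangles, assign each point of their union to one that contains it and has the largest average. This shows that $\int_QM_n^df_k$ is a limit of integrals of $f_k$ against sums of the above form with $U\subset Q$. Any admissible constant is therefore at least $H^{n+1}F(1)/\|F\|_{L^{p'}}$. The supremum of this ratio over $F$ is the stated constant, by the equality case of \eqref{e.holder}.
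\end{proof}

\end{document}
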